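# SECOND-ORDER EULER EQUATIONS IN FIBRED MANIFOLDS AND IN GAUGE FIELD THEORY

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. Lagrangians with second-order Euler forms
3. Symbols of variational equations
4. Polynomial symbols
5. Equations in a fibred manifold
6. Generally covariant equations
7. Some special fields
8. Summary

## 1. Introduction

**The questions.** Let $(Y,\pi,X)$ be a fibred manifold, $n=\dim X$. Krupka [19] showed that the first-order Lagrangians in the kernel of the Euler mapping are the horizontal parts of closed $n$-forms on $Y$. He also asked what structure the Euler equations have, and which variational problems are generally covariant. Field equations are usually required to be of second order, but their Lagrangians need not be of first order. We therefore consider two questions:

1) what are all the second-order systems that are the Euler equations of some Lagrangian, of whatever order;

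2) what are all such systems for a metric and gauge fields that are generally covariant and gauge invariant.

The Helmholtz conditions test whether a given system is variational. Here we find their general solution. In both cases one has to add to the first-order Lagrangians those built from forms with *two* anticommuting differentials in place of one.

**Arbitrary fibred manifolds.** Theorem A answers question 1) locally, for smooth systems with any number of variables and fields. Anderson and Duchamp [3] proved that such systems are polynomial in the second derivatives. The Lorentz invariant theories of one scalar field on flat space were classified in [5]. For several scalars, Lagrangians subject to a condition like our (2.2) were proposed in [23], and further ones were found in [2], [1]; see the survey [17]. Theorem A assumes no symmetry.

**Generally covariant equations.** Question 2) was answered by Lovelock [20] for a metric alone. Horndeski answered it in four dimensions for a metric with one scalar [13] or one Maxwell field [14]. For other gauge fields there are constructions [4], [8], [9], [11] and classifications of special cases [6], [7], [15]. We know of no general classification.

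Theorem B gives one in every dimension and signature. It allows a Yang–Mills field with any group, any number of abelian $p$-form fields, and charged scalars. It provides an explicit Lagrangian with uniquely determined higher-order terms. Without scalars the equations need only be smooth. With scalars we assume them real analytic. Equations that are singular at zero field strength are not covered.

**The method.** We solve the Helmholtz conditions on highest weight vectors of $GL(n)$. Forms with two differentials are the "gorms" of Kochan and Ševera [18], that is, functions on the space of maps from the odd plane $\mathbf R^{0|2}$ into a manifold. The Gaussian weight in (2.8) is known from the Gauss–Bonnet theorem [18], [21]. Young diagrams were applied to $p$-form equations in [6], [8].

**Results used without proof.** We use the following facts.

(a) A source form is locally variational if and only if its linearization is formally self-adjoint. A local Lagrangian is then $\int_0^1y^IE_I[ty]\,dt$ [22].

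(b) The irreducible $GL(n)$-module $S_\mu$ contains a nonzero $\mathfrak{so}(n)$-invariant if and only if $\mu_1,\dots,\mu_n$ have the same parity, and the invariant is unique up to a factor. We also use Pieri's rule, Whitehead's first lemma, and the first fundamental theorem for $GL(n)$ (see [10], [16]).

(c) Under $GL(n)\times GL(2)$ one has $\Lambda(\mathbf R^n\otimes\mathbf R^2)=\bigoplus_\nu S_\nu\otimes S_{\nu'}$, where $\nu'$ is the transposed partition [16].

(d) For a convex open set $\Omega$, the space $C^\infty(\Omega)$ is an injective module over the ring of differential operators with constant coefficients (Ehrenpreis, Malgrange; [12], §7.6).

(e) The $m$-th Lovelock Lagrangian has a nonzero Euler form if and only if $2m<n$ [20].

**Notation.** We put $V=\mathbf R^n$ and denote by $e^a$ the basis of $V^*$. The total derivative is $D_a$. The variables $\theta_1^a,\theta_2^a$ are odd, and $v^a,\lambda^1,\lambda^2$ are even. We write $\theta_\lambda=\lambda^1\theta_1+\lambda^2\theta_2$. For an exterior form $\beta$, the expression $\beta(\theta)$ is obtained by replacing $e^a$ with $\theta^a$. The symbol $\int_\theta$ denotes the coefficient of $\theta_1^1\theta_2^1\cdots\theta_1^n\theta_2^n$.

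## 2. Lagrangians with second-order Euler forms

**Lagrangians in a fibred chart.** Let $(x^a,y^I)$ be a fibred chart. Consider a function
$$\mathcal F(x^a,y^I,y^I_a;\ \theta_1,\theta_2,\alpha_1^I,\alpha_2^I,w^I),$$
smooth in the first group of variables and polynomial in the second. The $\alpha_i^I$ are odd and the $w^I$ are even. Put
$$L_{\mathcal F}=\int_\theta\mathcal F\quad\text{with}\quad\alpha_i^I=y_a^I\theta_i^a,\quad w^I=y^I_{ab}\theta_1^a\theta_2^b. \tag{2.1}$$
Before the substitution we require
$$\frac{\partial^2\mathcal F}{\partial y_a^I\,\partial w^J}=\frac{\partial^2\mathcal F}{\partial y_a^J\,\partial w^I}. \tag{2.2}$$
These are John's equations from integral geometry. They hold whenever $\mathcal F$ depends on $y_a$ and $w$ only through $w^I+y_a^Iv^a$ for a fixed $v$, and hence for superpositions of such functions.

**Theorem A.** *A smooth second-order source form is locally variational if and only if, near each point, it is the Euler form of $L'+L_{\mathcal F}$, where $L'$ is of first order and $\mathcal F$ satisfies* (2.2).

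We prove the sufficiency now. The operators $\partial_i=\theta_i^aD_a$ annihilate $w$ and send each $\alpha$ to $0$ or $\pm w$. The Euler expressions of (2.1) are
$$\int_\theta\Big(\mathcal F_{y^I}-D_a\mathcal F_{y_a^I}-\partial_i\mathcal F_{\alpha_i^I}+\partial_1\partial_2\mathcal F_{w^I}\Big).$$
The only terms of order above two are $\big(\mathcal F_{w^Iy_a^J}-\mathcal F_{y_a^Iw^J}\big)D_aw^J$, and they vanish by (2.2).

**Gauge fields.** Let $n\ge2$. We consider, locally on $X$, a metric $g$ together with any of the following fields:

- a connection with Lie group $G$;
- scalars $\phi$ in a representation of $G$;
- neutral abelian gauge forms $B$ of degrees less than $n$.

We list their components as forms $u^I$ of degrees $p_I$. The field strength $H^I$ is a form of degree $p_I+1$: a component of the curvature, of $\nabla\phi$, or of $dB$. Let $H'$ be $\nabla H$ minus its totally antisymmetric part, and let $R$ be the Riemann tensor.

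Consider a second-order source form
$$\varepsilon=E^{ab}\dot g_{ab}+E_I\cdot\dot u^I,$$
invariant under infinitesimal diffeomorphisms and gauge transformations. Normal coordinates and the radial gauge show that its components in an orthonormal frame are equivariant functions of $\phi,H,H',R$. We call $\varepsilon$ *invariant*. We let $H'$ and $R$ be arbitrary and assume one of the following:

(i) There are no scalars, and $\varepsilon$ is smooth for $H$ in an invariant open set that is stable under $H^I\mapsto t^{p_I+1}H^I$, $0\le t\le1$.

(ii) $\varepsilon$ is real analytic near $\phi=0$, $H=0$.

A *Chern–Simons term* is an $n$-form built by exterior products from the $u^I$ and $du^I$, with coefficients depending on $\phi$, whose Euler form is gauge invariant.

**An algebra of binary forms.** For each $I$ take two generic binary forms, $\mathsf h^I(\lambda)$ of degree $p_I+1$ and $\mathsf z^I(\lambda)$ of degree $p_I$. Their coefficients are even or odd according to the degree of the form. Let $\mathcal K$ be the free graded commutative algebra on these coefficients.

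The coefficient of $(\lambda^1)^{l_1}(\lambda^2)^{l_2}$ has *bidegree* $(l_1,l_2)$. The *$\mathsf z$-degree* of a monomial is its number of factors coming from the $\mathsf z^I$. Define odd derivations $\delta^i,\sigma_i$ $(i=1,2)$ by
$$\delta^i\mathsf h^I=\lambda^i\mathsf z^I,\quad\delta^i\mathsf z^I=0,\qquad\sigma_i\mathsf z^I=\frac{\partial\mathsf h^I}{\partial\lambda^i},\quad\sigma_i\mathsf h^I=0. \tag{2.3}$$
An element is *closed* if $\delta^1,\delta^2$ annihilate it, and *reduced* if $\sigma_1,\sigma_2$ do. A *potential* is an element of $\mathcal K$, with coefficients depending on $\phi$, that is invariant under $SL(2)$ and under the Lie algebra of $G$.

**The covariant Lagrangians.** For $K\in\mathcal K$ let $\hat K$ be the result of the substitution
$$\mathsf h^I=H^I(\theta_\lambda),\qquad \mathsf z^I=(i_vH^I)(\theta_\lambda)+\frac1{p_I+2}\Big(\theta_1^a\frac{\partial}{\partial\lambda^2}-\theta_2^a\frac{\partial}{\partial\lambda^1}\Big)(\nabla_aH^I)(\theta_\lambda). \tag{2.4}$$
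With the convention that $R_{1212}>0$ on a sphere, put
$$\mathsf R=\tfrac14R_{abcd}\theta_1^a\theta_2^c\theta_1^b\theta_2^d,\qquad\Delta=g^{ab}\frac{\partial^2}{\partial v^a\partial v^b},\qquad\tau(\theta_1^{a_1}\theta_2^{b_1}\cdots\theta_1^{a_q}\theta_2^{b_q})=\det(g^{a_ib_{i'}}). \tag{2.5}$$
The functional $\tau$ is zero on monomials of different degrees in $\theta_1$ and $\theta_2$. For a potential $K$ and an integer $s$ define
$$\Lambda_s(K)=\sum_{m\ge\max(0,-s)}\frac{(-1)^m}{2^{m+s}\,m!\,(m+s)!}\ \tau\big(\mathsf R^m\Delta^{m+s}\hat K\big)\Big|_{v=0}\ \mathrm{vol}_g. \tag{2.6}$$
The sum is finite. For example, $\Lambda_{-m}(1)$ is the $m$-th Lovelock Lagrangian.

**Theorem B.** *An invariant second-order source form satisfying* (i) *or* (ii) *is locally variational if and only if it is the Euler form of*
$$L'(\phi,H)\,\mathrm{vol}_g+L''+\sum_{1\le d-2s\le n-b}\Lambda_s(K_{s,d,b}). \tag{2.7}$$
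*Here $L'$ is an invariant function, $L''$ is a Chern–Simons term, and $K_{s,d,b}$ is a reduced potential of $\mathsf z$-degree $d$ and bidegree $(b,b)$.*

*In case* (i) *the sum ranges over a finite-dimensional space. In case* (ii) *it converges near $\phi=0$, $H=0$. The source form determines the $K_{s,d,b}$, except for an additive constant in $K_{-n/2,0,0}$ when $n$ is even.*

Again we prove the sufficiency now. It is enough to show that $\Lambda_s(K)$ has a second-order Euler form for every potential $K$. Put
$$d_1=\theta_1^aD_a+v^a\frac{\partial}{\partial\theta_2^a},\qquad d_2=\theta_2^aD_a-v^a\frac{\partial}{\partial\theta_1^a}.$$
These operators anticommute and have square zero. They are independent of the chart if $\theta_i$ and $v$ transform as $d_ix$ and $d_1d_2x$.

Let $y$ stand for the coordinate components of all the fields. Call an expression a *gorm* if it is a function of $\theta_i,v,y,d_iy,d_1d_2y$. Gorms are of order at most two, and $d_1,d_2$ send gorms to gorms.

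The expression $\gamma=g_{ab}\theta_1^a\theta_2^b$ is a gorm. So is $\mathsf h^I$, because $du(\theta_\lambda)=\lambda^id_i\big(u(\theta_\lambda)\big)$. Let $\mathcal D_i$ be $d_i$ plus the action of the connection form evaluated on $\theta_i$. At the centre of normal coordinates,
$$\mathsf z^I=\frac1{p_I+2}\Big(\frac{\partial}{\partial\lambda^2}\mathcal D_1-\frac{\partial}{\partial\lambda^1}\mathcal D_2\Big)\mathsf h^I,\qquad d_1d_2\gamma=-g(v,v)-2\mathsf R.$$
In an arbitrary chart the same formulas hold once $v^a$ is replaced by $v^a+\Gamma^a_{bc}\theta_1^b\theta_2^c$ in (2.4) and in $g(v,v)$. With this replacement $\hat K$ is a gorm. The shift does not affect integration over $v$. Hence, for positive definite $g$ and $t>0$,
$$\sum_st^{-s}\Lambda_s(K)=\Big(\frac t{2\pi}\Big)^{n/2}\Big(\int d^nv\int_\theta e^{\gamma+\frac t2d_1d_2\gamma}\,\hat K\Big)\,d^nx. \tag{2.8}$$

The integrand is a gorm that decreases rapidly in $v$. Vary $y$ with compact support and integrate $d_1,d_2$ by parts in $(x,v,\theta)$. The Euler expressions are then integrals of gorms over $(v,\theta)$, so they are of second order. This holds for each power of $t$.

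After division by $|\det g|^{1/2}$, the Euler expressions are the same rational functions of the metric and its derivatives in every signature. This proves the sufficiency.

## 3. Symbols of variational equations

**The Helmholtz conditions.** For a second-order source form in a fibred chart, self-adjointness means
$$\frac{\partial E_I}{\partial y^J_{ab}}=\frac{\partial E_J}{\partial y^I_{ab}},\qquad\frac{\partial E_I}{\partial y^J_a}+\frac{\partial E_J}{\partial y^I_a}=2D_b\frac{\partial E_I}{\partial y^J_{ab}}, \tag{3.1}$$
$$\frac{\partial E_I}{\partial y^J}-\frac{\partial E_J}{\partial y^I}=\frac12D_a\Big(\frac{\partial E_I}{\partial y^J_a}-\frac{\partial E_J}{\partial y^I_a}\Big). \tag{3.2}$$

Take vertical vectors $Z_0,\dots,Z_e$ and covectors $\xi_1,\dots,\xi_e$. Let $A_e(Z_0,\dots,Z_e;\xi_1,\dots,\xi_e)$ be the $e$-th derivative of $Z_0^IE_I$ with respect to the $y_{ab}$, in the directions $\xi_i\otimes\xi_i\otimes Z_i$. Let $\partial_{\xi\otimes Z}$ denote the directional derivative with respect to the $y_a$.

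**Proposition 1.** *For a locally variational source form, $A_e$ is symmetric in the $Z_i$ and invariant under $SL(e)$ acting on the $\xi_i$. It vanishes for $e>n$. If $e\ge1$ and $A_{e+1}=0$, then*
$$\partial_{\xi_1\otimes Z'}A_e(Z'',Z,\dots,Z)=\partial_{\xi_1\otimes Z''}A_e(Z',Z,\dots,Z), \tag{3.3}$$
*and $A=A_e(Z,\dots,Z)$ satisfies, for every covector $\eta$,*
$$2\,\partial_{\eta\otimes Z}A=\sum_{i=1}^e\partial_{\xi_i\otimes Z}\big(\eta\cdot\partial_{\xi_i}A\big). \tag{3.4}$$

The first condition in (3.1) gives symmetry under the transpositions $Z_0\leftrightarrow Z_i$, and these generate all permutations. The third-order terms of the second condition give $\xi_2\cdot\partial_{\xi_1}A_2=0$. Differentiating, we get $\xi_{i'}\cdot\partial_{\xi_i}A_e=0$ for $i\ne i'$, which is the $SL(e)$-invariance. So $A_e$ vanishes on dependent covectors, and therefore identically for $e>n$. (Compare with [3].)

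Now let $A_{e+1}=0$. Contract the second condition in (3.1) with $Z_0,Z_{e+1},\eta$, and differentiate it in the $e$ directions above. If $A^{(i)}$ denotes $A_e$ evaluated on $Z_0,\dots,Z_{e+1}$ with $Z_i$ omitted, the result is
$$\partial_{\eta\otimes Z_0}A^{(0)}+\partial_{\eta\otimes Z_{e+1}}A^{(e+1)}=\sum_{i=1}^e\partial_{\xi_i\otimes Z_i}\big(\eta\cdot\partial_{\xi_i}A^{(i)}\big).$$
For equal $Z_i$ this is (3.4). For $\eta=\xi_1$ it reads $t_0+t_{e+1}=2t_1$, where $t_i=\partial_{\xi_1\otimes Z_i}A^{(i)}$. Permuting the $Z_i$ gives the same relation for any three distinct indices. Hence all the $t_i$ are equal, which proves (3.3).

**Weights.** Let $\varepsilon$ be invariant and locally variational. We work at the centre of normal coordinates in the radial gauge, where $H'$ and $R$ are linear in the second derivatives. By Proposition 1, $\varepsilon$ is polynomial in $H'$ and $R$. Give $H'$ weight 1 and $R$ weight 2. The *part of weight $k$* of $\varepsilon$ consists of the terms of weight $k$ in $E_I$ and of weight $k-1$ in $E^{ab}$.

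Evaluate $A_e$ at zero second derivatives. Put a variation $z$ of $u$ into $j$ of its slots, and metric variations $\eta_1\otimes\eta_1,\dots,\eta_m\otimes\eta_m$ into the other $m=e+1-j$ slots.

The direction $\xi_1\otimes\xi_1\otimes Z$ changes neither $H'$ nor $R$ if $Z$ is a form $\xi_1\wedge\beta$, or a metric variation $\xi_1\otimes\eta+\eta\otimes\xi_1$. By symmetry, $A_e$ vanishes when such a $Z$ stands in any slot. Our expression is therefore annihilated by each $\xi_i\cdot\partial_{\eta_c}$. It has the same degree in $\xi_i$ and $\eta_c$, so by $\mathfrak{sl}(2)$ theory it is also annihilated by $\eta_c\cdot\partial_{\xi_i}$.

It is thus an $SL(k)$-invariant function of $k=e+m$ covectors. We write it as
$$A(H;z)[\xi_1,\dots,\xi_k]$$
and call it the *symbol of index $(k,m)$*. It has degree $j=k+1-2m$ in $z$, it depends on the parameter $\phi$, and it vanishes for $k>n$.

The symbols of indices $(k,m)$, $m\ge0$, determine the part of weight $k$. For $j\ge1$, the symbol is determined by the terms of $E_I$ of degree $j-1$ in $H'$ and degree $m$ in $R$. The *leading symbol* is the nonzero symbol with the largest $k$ and, for this $k$, the smallest $m$.

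**The equations for the leading symbol.** Let $\partial^H$ and $\partial^z$ denote directional derivatives in $H$ and $z$.

**Proposition 2.** *A leading symbol with $k\ge2$ is unchanged under $z\mapsto z+\xi_1\wedge\beta$. If $m=0$, it satisfies*
$$\partial^H_{\xi_1\wedge z'}\partial^z_{z''}A=\partial^H_{\xi_1\wedge z''}\partial^z_{z'}A,\qquad2\,\partial^H_{\eta\wedge z}A=\sum_{i=1}^k\partial^H_{\xi_i\wedge z}\big(\eta\cdot\partial_{\xi_i}A\big). \tag{3.5}$$
*If $m\ge1$, it satisfies*
$$\partial^H_{\xi_1\wedge z'}A=0,\qquad\partial^H_{\eta\wedge z}A=0. \tag{3.6}$$

Since $k\ge2$, we have $e=k-m\ge1$, and the first assertion was shown above. Fix $\phi_0$. Pull $\varepsilon$ back by
$$g\mapsto t^2g,\qquad\phi\mapsto\phi_0+t\phi,\qquad u^I\mapsto t^{p_I+1}u^I\quad(p_I\ge1), \tag{3.7}$$
multiply by $t^{k-1-n}$, and let $t\to0$. The frame components of $H$, $tH'$ and $t^2R$ tend to those of $du$, $\nabla du$ and $R$. The limit $\varepsilon_0$ is the part of weight $k$, with abelian field strengths and with $\phi$ frozen at $\phi_0$. It satisfies the Helmholtz conditions.

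The degree of $\varepsilon_0$ in the second derivatives is $e$. Its $A_e$ is given by the leading symbol and does not depend on the first derivatives of $g$. For $m=0$, (3.3) and (3.4) are exactly (3.5).

For $m\ge1$, take a metric variation for $Z''$ in (3.3). This gives the first equation of (3.6). Differentiating it in $\xi_i$ shows that each summand on the right of (3.4) equals $-\partial^H_{\eta\wedge z}A$. So $(2+e)\,\partial^H_{\eta\wedge z}A=0$, and the proposition is proved.

Let $\mathcal S(k,m)$ be the space of polynomials $A(H;z)[\xi]$ of degree $j$ in $z$, quadratic in each $\xi_i$ and $SL(k)$-invariant, that have the properties in Proposition 2. These properties do not involve the metric, so $\mathcal S(k,m)$ is a $GL(V)$-module.

An arbitrary fibred chart corresponds to the case where all $p_I=0$, $H^I=y^I_ae^a$ and $m=0$. There we also allow $k=1$.

## 4. Polynomial symbols

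**Highest weight vectors.** A polynomial in covariant tensors is a highest weight vector of weight $\mu$ if it is invariant under all substitutions $e^a\mapsto e^a+te^b$ with $a<b$, and the index $a$ occurs $\mu_a$ times in each of its terms. Call a form *transverse* if it involves only $e^{k+1},\dots,e^n$. For transverse $z$ and $H$ put
$$\bar A(z,H)=A(e^1\wedge z+H;\,z)[e^1,\dots,e^k].$$

**Proposition 3.** *Let $A\ne0$ be a highest weight vector in $\mathcal S(k,m)$. Then its weight has the form*
$$\mu=(2+r,\,2^{k-1},\,\nu), \tag{4.1}$$
*with $r=0$ if $m\ge1$. The polynomial $\bar A$ is a nonzero highest weight vector of weight $\nu$ for $GL(n-k)$, of degree $j+r$ in $z$. For transverse $\eta$ it satisfies*
$$\partial^H_{\eta\wedge z}\bar A=0. \tag{4.2}$$

Put $f=A[e^1,\dots,e^k]$. The substitutions move the plane spanned by $e^1,\dots,e^k$ through a dense set of $k$-planes, so $f\ne0$. The function $f$ depends only on the transverse part of $z$. If $m\ge1$, then by (3.6) it also depends only on the transverse part of $H$, and all the assertions follow.

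Let $m=0$. In the first equation of (3.5) take $z'=e^c\wedge\beta$ with $c\le k$, and $z''=z$. We find that $f$ does not depend on components of $H$ with two or more indices $\le k$. So we may write
$$H=H_0+\sum_{a\le k}e^a\wedge H_a$$
with transverse $H_0,\dots,H_k$. Then $f$ has degree $\mu_a-2$ in $H_a$.

Polarize $f$ in $z,H_1,\dots,H_k$. By the same equation, the result is symmetric under the exchange of a $z$-slot with an $H_a$-slot. Hence it is totally symmetric. Therefore $f$ does not vanish identically on the diagonal $H_1=\dots=H_k=z$.

For $2\le c\le k$, the function $f$ is invariant under $H_c\mapsto H_c+tH_1$. On the diagonal this gives $(\mu_c-2)f=0$. This proves (4.1) and $\bar A\ne0$. Substitutions among the transverse covectors show that $\bar A$ is a highest weight vector.

It remains to prove (4.2). Let $a\le k<b$ and let $z$ be transverse. Invariance under $e^a\mapsto e^a+te^b$ gives
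$$\big(e^b\cdot\partial_{\xi_a}A\big)[e^1,\dots,e^k]=-\partial^H_{e^b\wedge H_a}f.$$
Insert this in the second equation of (3.5), and then put $H_1=z$, $H_2=\dots=H_k=0$. The derivatives of the factors $H_a$ contribute $-k\,\partial^H_{e^b\wedge z}f$. The remaining term is $-r\,\partial^H_{e^b\wedge z}f$, by homogeneity in $H_1$. Thus $(2+k+r)\,\partial^H_{e^b\wedge z}\bar A=0$, as required.

**Two-column weights.** If $k\ge2$, then $\nu$ in (4.1) has at most two columns, since $\mu$ is a partition. Let their lengths be $l_1\ge l_2$.

The derivations $J^i_{i'}=\delta^i\sigma_{i'}+\sigma_{i'}\delta^i$ act on the generators by
$$J^i_{i'}\mathsf h=\lambda^i\frac{\partial\mathsf h}{\partial\lambda^{i'}},\qquad J^i_{i'}\mathsf z=\frac{\partial(\lambda^i\mathsf z)}{\partial\lambda^{i'}}.$$
So $J^1_2$ and $J^2_1$ generate the action of $SL(2)$. On elements of bidegree $(l_1,l_2)$ and $\mathsf z$-degree $d$, the operator $J^i_i$ (no sum) is multiplication by $d+l_i$. Call $C\in\mathcal K$ *primitive* if $J^2_1C=0$.

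Let $z,H$ be forms on a space $V'$ with $\dim V'\ge l_1$. Substitute $\mathsf z=z(\theta_\lambda)$, $\mathsf h=H(\theta_\lambda)$ in $C$, and let $[C]$ be the coefficient of $\theta_1^1\cdots\theta_1^{l_1}\theta_2^1\cdots\theta_2^{l_2}$. We apply this with $V'$ the transverse space.

**Proposition 4.** *The map $C\mapsto[C]$ is a bijection from the primitive elements of bidegree $(l_1,l_2)$ onto the highest weight vectors of weight $\nu$. The polynomial $[C]$ satisfies* (4.2) *if and only if $C$ is closed.*

By (c), the polynomials in $\theta_1,\theta_2$ of this bidegree that are annihilated by $\theta_1\cdot\partial_{\theta_2}$ form an irreducible $GL(V')$-module $P$. Our coefficient is a highest weight functional on $P$. So highest weight vectors of weight $\nu$ correspond bijectively to equivariant polynomial maps from the forms to $P$.

By the first fundamental theorem, such a map is obtained by contracting all the indices of the forms with $\theta$'s. It therefore comes from $\mathcal K$. Complete reducibility for $SL(2)$ allows us to choose a primitive preimage. This proves surjectivity.

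The polynomial $[C]$ does not change when $V'$ is enlarged. So if $[C]=0$, the substitution sends $C$ to zero in every dimension. Take each form of positive degree to be a sum of many monomials, all in disjoint sets of covectors. The $\lambda$-coefficients of a product $\theta_\lambda^{a_1}\cdots\theta_\lambda^{a_p}$ are linearly independent. Hence the terms multilinear in these monomials recover the full graded polarization of $C$, and $C=0$.

Finally, $\partial^H_{\eta\wedge z}[C]=[\eta(\theta_i)\,\delta^iC]$. The element in brackets is primitive of bidegree $(l_1,l_2)$ in the algebra with one more linear form $\eta$. Injectivity for that algebra proves the last assertion.

**Closed elements.** The next proposition shows that they come from reduced elements.

**Proposition 5.** *If $C$ is primitive and closed, of $\mathsf z$-degree $d$ and bidegree $(l_1,l_2)$, then*
$$\delta^2\delta^1\sigma_1\sigma_2C=(d+l_1)(d+l_2-1)\,C. \tag{4.3}$$
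*If $K$ is $SL(2)$-invariant and reduced, of $\mathsf z$-degree $d$ and bidegree $(b,b)$, then*
$$\sigma_1\sigma_2\delta^2\delta^1K=(d+b)(d+b+1)\,K. \tag{4.4}$$

We have $\delta^2\sigma_1C=J^2_1C=0$. Hence
$$\delta^2\sigma_2\sigma_1C=J^2_2\sigma_1C=(d+l_2-1)\,\sigma_1C.$$
Applying $\delta^1$ gives (4.3). In the same way $\sigma_2\delta^2\delta^1K=(d+b+1)\,\delta^1K$, and applying $\sigma_1$ gives (4.4).

Note that $\sigma_1\sigma_2C$ is reduced, and that $\sigma_1\sigma_2$ and $\delta^2\delta^1$ commute with $SL(2)$.

**The symbol of an elementary Lagrangian.** Let $k\ge2$, $j\ge2$, and let $\mu$ be as in (4.1). Let $\rho_\mu$ be the functional taking the coefficient of
$$(v^1)^r\,\theta_1^1\cdots\theta_1^{k+l_1}\,\theta_2^1\cdots\theta_2^{k+l_2}.$$
Let $K\in\mathcal K$ have $\mathsf z$-degree $d=j+r-2$ and bidegree $(l_1+1,l_2+1)$. We regard $\rho_\mu(\mathsf R^m\hat K)$ as a Lagrangian for abelian fields $u$ on flat space, with $R$ a constant algebraic curvature tensor.

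**Proposition 6.** *Suppose that the Euler expressions of this Lagrangian are given by a symbol $A\in\mathcal S(k,m)$. Then*
$$\bar A=c\binom dr(r+j-1)(r+j)\,[\delta^2\delta^1K], \tag{4.5}$$
*where $|c|>0$ depends only on $j$ and $m$.*

Take constant transverse $z$ and $H_0$. Restrict the Lagrangian to the fields $u=u_0+\chi z$, where $du_0=H_0$ and $\chi$ is a function of $x^1,\dots,x^{j-1}$. Split the $2m$ indices $j,\dots,k$ into pairs $(a,b)$, and take $\mathsf R=\sum\theta_1^a\theta_2^a\theta_1^b\theta_2^b$.

The Euler expression for $\chi$ is $z^I\cdot E_I$. By the definition of the symbol, it is a fixed nonzero multiple of
$$A(H_0+d\chi\wedge z;\,z)[e^1,\dots,e^k]\ \det(\chi_{ab}).$$

On the other hand, we may put $v^2=\dots=v^n=0$. Then (2.4) gives
$$\hat K=\big(\chi_1v^1+\chi_{ab}\theta_1^a\theta_2^b\big)^d\,\exp\big(d\chi(\theta_i)\,\delta^i\big)K,$$
with the generators evaluated on $z$ and $H_0$. The monomial defining $\rho_\mu$ has bidegree $(k,k)$ in the first $k$ directions. Only the term $d\chi(\theta_1)\,d\chi(\theta_2)\,\delta^2\delta^1K$ can supply this. Up to a fixed factor, the restricted Lagrangian is therefore
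$$\binom dr[\delta^2\delta^1K]\ \chi_1^{\,r}\,\chi_a\chi_b\operatorname{cof}(\chi'')^{ab}.$$

The Legendre transformation $p=d\chi$ turns $\int B_{ab}(d\chi)\operatorname{cof}(\chi'')^{ab}\,dx$ into $\int B_{ab}(p)\,\partial^a\partial^b\chi^*\,dp$, and $\dot\chi^*=-\dot\chi$. So the Euler expression of such a Lagrangian is $-(\partial^a\partial^bB_{ab})\det\chi''$. By continuity this holds also where $\det\chi''=0$. In $j-1$ variables,
$$\partial^a\partial^b(p_1^{\,r}p_ap_b)=(r+j-1)(r+j)\,p_1^{\,r}.$$
Putting $d\chi=e^1$ gives (4.5).

## 5. Equations in a fibred manifold

We now prove the necessity in Theorem A.

**Polynomial coefficients.** Let $A\in\mathcal S(k,0)$ be a highest weight vector with $k\ge2$. By Propositions 3 and 4, $\bar A=[C]$, where $C$ is closed and has $\mathsf z$-degree at least 3. By (4.3), $C=\delta^2\delta^1K$ for some $K$.

The Lagrangian $\rho_\mu(\hat K)$ has the form (2.1). Its $\mathcal F$ is a monomial in the $\theta$'s times a multiple of $(y_1^I\,\partial/\partial w^I)^rK(\alpha,w)$. This function satisfies (2.2) and has degree $k-1$ in $w$.

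The symbol of this Lagrangian is a highest weight vector of weight $\mu$. By Proposition 6 and the injectivity of $A\mapsto\bar A$, it is a nonzero multiple of $A$. The Lagrangians (2.1) subject to (2.2) form a $GL(V)$-stable space. Hence every element of $\mathcal S(k,0)$ is the symbol of some $L_{\mathcal F}$, with $\mathcal F$ polynomial and of degree $k-1$ in $w$.

For $k=1$, (4.2) shows that the first-order Lagrangian
$$L'=\bar A\Big(y_1,\sum_{b\ge2}y_be^b\Big)$$
is a highest weight vector of weight $\mu$. Its symbol is $-\partial_{\xi\otimes z}^2L'$. Comparing barred polynomials, we see that this equals $-(r+2)(r+1)A$. So every element of $\mathcal S(1,0)$ is the symbol of a first-order Lagrangian.

**Smooth coefficients.** Let $k\ge2$ and let $\mathcal F$ have degree $k-1$ in $w$. Let $\tilde{\mathcal F}$ be obtained from $\mathcal F$ by the shift $\alpha_i\mapsto\alpha_i+y_a\theta_i^a$. In (2.2) this replaces $\partial/\partial y_a^I$ by
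$$\frac{\partial}{\partial y^I_a}-\theta_i^a\frac{\partial}{\partial\alpha_i^I}.$$
So the finitely many coefficients of $\tilde{\mathcal F}$ satisfy a system with constant coefficients in the variables $y_a^I$. It is homogeneous when $y_a$ and $\alpha$ are given degree one.

We have $L_{\mathcal F}=\int_\theta\tilde{\mathcal F}|_{\alpha=0}$. Its Euler form has degree at most $k$ in the second derivatives. The part of degree $k$ is obtained from $\tilde{\mathcal F}$ by a homogeneous second-order operator $S$ in the $y_a^I$, again with constant coefficients.

Let $M'$ and $M$ be the graded modules over $\mathbf R[\partial/\partial y_a^I]$ defined by this system and by (3.5). Their graded duals are the spaces of polynomial solutions. We have shown that $S$ maps the first of these spaces onto the second. So $S$ is induced by an injective homomorphism $M\to M'$.

The homomorphism stays injective when we adjoin the derivatives in $x$ and $y$. By (d), $S$ is surjective on smooth solutions over any convex open set of the variables $(x,y,y_a)$. The same argument applies to $k=1$, with an arbitrary $L'$ in place of $\tilde{\mathcal F}$.

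**End of the proof.** By Proposition 1, a locally variational source form is locally polynomial of some degree $k\le n$ in the second derivatives. If $k\ge1$, its top part satisfies (3.5). We lower $k$ by subtracting the Euler form of some $L_{\mathcal F}$, or of some $L'$ when $k=1$. We arrive at a first-order source form, which by (a) has a first-order Lagrangian. Theorem A is proved.

## 6. Generally covariant equations

We now prove the necessity and the uniqueness in Theorem B.

**Decomposition of the leading symbol.** Let $A$ be the leading symbol of $\varepsilon$, of index $(k,m)$ with $k\ge2$. Equations (3.5) and (3.6) are homogeneous with constant coefficients in $H$. So the homogeneous Taylor terms of $A$, at any point, belong to $\mathcal S(k,m)$.

In case (i), each factor $z$ or $H$ in $\bar A$ carries at least one index, and $|\nu|\le2n$. By Proposition 3 the elements of $\mathcal S(k,m)$ then have bounded degree, so $A$ is a polynomial. In case (ii) we expand $A$ at $H=0$.

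Decompose $A$ into its $GL(V)$-isotypic components $A_\mu$. Each of them is invariant under the orthogonal Lie algebra. Since $\mu_2=2$, fact (b) leaves only
$$\mu=(2+r,\,2^{q-1}),\qquad r\text{ even},\quad k\le q\le n. \tag{6.1}$$

Let $\rho$ be the functional $\frac1{r!}\,\tau\circ\Delta^{r/2}$ on polynomials of degree $r$ in $v$ and bidegree $(q,q)$ in $\theta$. As $\tau$ is $SL(2)$-invariant, (c) shows that $\rho\in S^rV\otimes S_{(2^q)}V$. By Pieri's rule this module is the sum of $S_\mu$ and of modules with $q+1$ rows.

The component of $\rho$ of weight $\mu$ is $\pm\rho_\mu$. So the projection $\rho'$ of $\rho$ to $S_\mu$ is nonzero, and it spans the invariants in $S_\mu$. Consequently $A_\mu=\iota(\rho')$ for a unique equivariant map $\iota:S_\mu\to\mathcal S(k,m)$. By Propositions 3 and 4,
$$\overline{\iota(\rho_\mu)}=[C]$$
for a unique closed primitive $C$. It has $\mathsf z$-degree $j+r$ and bidegree $(l,l)$, where $l=q-k$.

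A primitive element of bidegree $(l,l)$ is $SL(2)$-invariant. The construction is linear and commutes with gauge transformations. Hence $C$ is a potential.

**Symbols with $j\ge2$.** Put $s=r/2$ if $m=0$, and $s=-m$ otherwise. By (4.3), $C=\delta^2\delta^1K$ for a reduced potential $K$. Its $\mathsf z$-degree is $d=k-1+2s$ and its bidegree is $(b,b)$ with $b=l+1$. The inequalities $k\ge2$ and $q\le n$ become the inequalities in (2.7).

The Lagrangian $\Lambda_s(K)$ has weight $k-1$. The scaling (3.7) shows that its Euler form has weight at most $k$. It also shows that the part of weight $k$ is the Euler form of the same Lagrangian with abelian fields and frozen $\phi$.

Expand that Lagrangian about a flat metric, with a perturbation quadratic in $x$. Its lowest term has order $m$ and is a nonzero multiple of $\rho(\mathsf R^m\hat K)$. Variation of $u$ preserves the order in the perturbation. So the symbols of index $(k,m')$ vanish for $m'<m$, and the symbol of index $(k,m)$ is a nonzero multiple of that of $\rho(\mathsf R^m\hat K)$.

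Linear changes of coordinates extend the assignment of this symbol to an equivariant map on the $GL(V)$-module generated by $\rho$. That module contains $S_\mu$. By Proposition 6, the restriction of the map to $S_\mu$ is a nonzero multiple of $\iota$. After rescaling $K$, we conclude:

*The Euler form of $\Lambda_s(K)$ has leading symbol $A_\mu$ plus components with $q+1$ rows.*

**Symbols with $j\le1$.** Here $m\ge1$ and $r=0$. If $j=0$, then $lC=\delta^1\sigma_1C=0$. If $j=1$, then $\sigma_1\sigma_2C=0$, and (4.3) gives $l(l+1)C=0$. So only $l=0$ occurs. Thus $A$ is the Gram determinant of the $\xi_i$, multiplied by $f(\phi)$ or by $c_I(\phi)z^I$, where $I$ runs over the scalars.

If $j=0$, then $2m-2<n$. By (e), $A$ is the leading symbol of a multiple of $\Lambda_{1-m}(f)$.

If $j=1$, then $k=2m$, and the scalar equations of the limit $\varepsilon_0$ are multiples of $c_I(\phi_0)\,\tau(\mathsf R^m)\,\mathrm{vol}_g$. The linearization of $\varepsilon_0$ annihilates constant variations of the scalars. By self-adjointness, these equations, regarded as Lagrangians, have zero Euler form. By (e), $2m=n$.

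Now apply (3.2) to $\varepsilon$, with $g$ of constant curvature $\kappa$, constant $\phi$, and the other fields zero. The right side is the divergence of a vector field invariant under all local isometries, so it vanishes. The coefficient of $\kappa^m$ gives
$$\partial_Jc_I=\partial_Ic_J.$$
Radial integration yields an invariant $f$ with $c_I=\partial_If$. Then $A$ is the leading symbol of a multiple of $\Lambda_{-n/2}(f)$.

**Convergence.** Infinitely many $r$ occur only in case (ii), with $m=0$. The degree of $A_\mu$ in $H$ lies between $r$ and $r+2n$.

For polynomials of degree $O(r)$ in a fixed number of variables, the coefficient norm is equivalent, up to a factor $c^{r+1}$, to the supremum and $L^2$ norms on the complex unit ball. Here $c$ denotes various constants independent of $r$. The $L^2$ norm is unitarily invariant. So analyticity gives $\|A_\mu\|\le c^{r+1}$, uniformly for $\phi$ in a complex neighbourhood of zero.

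The map $\iota$ is a multiple of an isometry, and $\|\rho_\mu\|\le\|\rho'\|$. Hence $\|\iota(\rho_\mu)\|\le c^{r+1}$. Each further step costs at most another such factor:

- passing to the barred polynomial is a linear substitution;
- the inverse of $C\mapsto[C]$ is a fixed linear map on the coefficient of each monomial in the scalar $z^I$;
- the $\sigma_i$ are derivations, and the factors in (4.3) and (4.5) are bounded away from zero;
- if (2.6) is normalized to begin with $\rho(\hat K)$, its terms contain the operators $\Delta^{i+r/2}/r!$, $i\le n/2$, with bounded coefficients.

The resulting Lagrangian has norm at most $c^{r+1}$ and degree at least $r$ in $H$. So the sum over $r$ converges near zero, together with its derivatives.

We can therefore remove all components with given $(k,m,q)$ at once. We do this with $k$ decreasing, then $m$ increasing, then $q$ increasing. After finitely many steps $\varepsilon$ has weight at most one.

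**The remainder of weight one.** Now $E^{ab}$ depends only on $g,\phi,H$. By (3.2), $E^{ab}dg_{ab}$ is a closed one-form on the space of metrics. It is also invariant. Evaluating it on the generators of $GL(V)$ gives a cocycle $T$ of $\mathfrak{gl}(V)$ that vanishes on the orthogonal subalgebra. Its values lie in the module $N$ of $\Lambda^nV^*$-valued functions of $\phi,H$.

Give $H^I$ the degree $p_I+1$, and let $\mathcal E$ be the corresponding Euler vector field. The identity matrix acts on $N$ as $\pm(\mathcal E-n)$. Write $N=N_n\oplus N'$, where $N_n$ consists of the polynomials of degree $n$, and $N'$ of the functions with no Taylor term of that degree at $H=0$.

The operator $\mathcal E-n$ is invertible on $N'$. On terms of degree below $n$ this is clear. On functions vanishing to order above $n$ the inverse is
$$f\mapsto\int_0^1t^{-n-1}f(t^{p_I+1}H^I)\,dt.$$
So every cocycle with values in $N'$ is a coboundary. On $N_n$ we apply Whitehead's lemma. We obtain
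$$T(Q)=Q\cdot L'+\omega\operatorname{tr}Q,$$
where $\omega\in N_n$ is $\mathfrak{gl}(V)$-invariant.

The function $L'$ is orthogonally invariant. It is unique if we require it to have no $\mathfrak{gl}(V)$-invariant component, and it is then gauge invariant too. After subtracting the Euler form of $\pm L'\,\mathrm{vol}_g$, we may assume $E^{ab}=\omega g^{ab}$, with $\omega$ rescaled.

We claim that $\omega=0$. The variation $\dot g_{ab,c}=(v_a\xi_b+v_b\xi_a)\xi_c$ changes $H'$ by $-\xi\otimes(\xi\wedge i_vH)$. So the second condition in (3.1), with one metric index and one index of $u$, gives
$$A_1(z,i_vH;\xi)=2\,\xi(v)\,\partial^H_{\xi\wedge z}\omega .$$
The two sides depend $GL(V)$-equivariantly on $A_1$ and on $\omega$. The polynomial $\omega$ has type $(1^n)$. The Taylor series of $A_1$ has no component of this type, because $A_1$ is quadratic in $\xi$. Hence $\omega$ is independent of $H$. Having degree $n$, it vanishes.

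Thus $E^{ab}=0$. By self-adjointness the $E_I$ do not depend on $g$. So $z^I\cdot E_I$ is a $\mathfrak{gl}(V)$-equivariant function of $z,H,H'$ with values in $\Lambda^nV^*$. It is homogeneous and smooth at zero, and therefore polynomial. By the first fundamental theorem it equals
$$z^I\wedge P_I(\phi,H),$$
where the $P_I$ are exterior polynomials. The formula in (a) now gives a Chern–Simons term $L''$. This proves (2.7).

In case (i), every generator of $\mathcal K$ has nonzero bidegree, so $d\le2b\le2n$. The sum in (2.7) then ranges over a finite-dimensional space.

**Uniqueness.** The Euler forms of $L'$ and $L''$ have weight at most one. By (4.4) and Propositions 4 and 6, a nonzero $K_{s,d,b}$ with $d+b>0$ contributes a nonzero component (6.1), where
$$k=d-2s+1,\quad m=\max(0,-s),\quad r=\max(0,2s),\quad q=k+b-1,\quad j\ge2.$$
By (e), a nonzero $K_{s,0,0}$ contributes a leading symbol with $k\ge2$ and $j\le1$. The only exception is a constant with $s=-n/2$.

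Different terms have different labels $(k,m,q,r)$. Choose a contributing term that comes first in the order of $(k,m,q)$ used above. No other term can cancel its component. So if the Euler form of (2.7) vanishes, all the $K_{s,d,b}$ vanish apart from the exceptional constant. Theorem B is proved.

## 7. Some special fields

**A Maxwell field in any dimension.** Here $\mathsf h$ is a binary quadratic with discriminant $\mathsf D$, and $\mathsf z$ has two odd coefficients. The $SL(2)$-invariants are spanned by the elements $\mathsf D^a$ and $\mathsf z_1\mathsf z_2\mathsf D^a$. Only those of the first kind are reduced.

Let $F$ be the field strength and $\mathsf F=F(\theta_1)F(\theta_2)$. The invariant part of $\mathsf F^a$ is a nonzero multiple of $\mathsf D^a$. So, apart from $L'$ and $L''$, every theory is a combination of the Lagrangians
$$\tau(\mathsf R^m\mathsf F^a)\,\mathrm{vol}_g,\qquad m\ge1,\quad2m+2a\le n.$$
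These were constructed in [14], [9]. Theorem B shows that the list is complete. They all vanish on flat space, in agreement with [7].

**One $p$-form.** Consider Lorentz invariant variational equations on flat space that are homogeneous of degree $j-1\ge2$ in $\partial H$, with constant coefficients. They have $r=0$, and $C$ depends on $\mathsf z$ alone. Every such $C$ is closed.

These equations therefore correspond to the invariants of degree $j$ of a binary form of degree $p$, symmetric for even $p$ and alternating for odd $p$, provided that
$$n\ge j-1+jp/2.$$
For $(p,j)=(2,4),(3,4),(4,3)$ we recover the theories found in [4], [8], [6], in dimensions $7,9,8$. Each equation of this kind has a generally covariant second-order extension $\Lambda_0(K)$.

**Yang–Mills fields.** Let $\kappa_{IJ}$ be an invariant scalar product on the Lie algebra. The potential
$$C=(\kappa_{IJ}\mathsf z^I_1\mathsf z^J_2)^a$$
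is closed, and it is nonzero for $a\le\dim G$.

Take $G=SU(2)$, $a=3$ and $n\ge6$. The Lagrangian $\Lambda_1(\sigma_1\sigma_2C)$ gives flat-space equations that are cubic in $\nabla F$. Their symbol has a nonzero component of type $(4,2^5)$. Contraction with a single generalized Kronecker symbol produces only types with at most two columns. So that usual construction does not give all gauge theories with second-order equations.

**A scalar and a Maxwell field in four dimensions.** Write $w,\alpha(\lambda)$ for the generators of a neutral scalar, and $\zeta(\lambda),\mathsf h(\lambda)$ for those of the Maxwell field. Invert $w$ and put $\tilde{\mathsf h}=\mathsf h-\alpha\zeta/w$. In the new generators $\delta^i=w\,\partial/\partial\alpha_i$.

Since $l\le n-k\le2$, the closed invariants that occur are powers of $w$ multiplied by $1$, by $\zeta_1\zeta_2$, or by the discriminant of $\tilde{\mathsf h}$. Those that involve the Maxwell field and are polynomial in $w$ are multiples of
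$$\delta^2\delta^1(w^d\mathsf D)\qquad\text{and}\qquad\delta^2\delta^1(w^d\alpha_1\alpha_2\mathsf D).$$
The existence proof used only the equation $\delta^2\delta^1K=C$, so we may take $K=w^d\mathsf D$ and $K=w^d\alpha_1\alpha_2\mathsf D$.

Put $\mathsf X=|d\phi|^2$, $\mathsf Y=d\phi(\theta_1)\,d\phi(\theta_2)$ and $\Phi=\nabla_a\nabla_b\phi\,\theta_1^a\theta_2^b$. Apart from $L'$, $L''$ and the terms without $F$, the general analytic Lagrangian is
$$\tau\Big(\mathsf F\Big(f_1\Phi+f_2\mathsf Y\Phi+f_3\mathsf R-\frac{\partial f_3}{\partial\mathsf X}\Phi^2\Big)\Big)\mathrm{vol}_g,\qquad f_i=f_i(\phi,\mathsf X).$$
These three couplings appear in [11]. There are no others, of either parity.

## 8. Summary

Every smooth second-order variational system in a fibred manifold comes locally from a first-order Lagrangian together with a Lagrangian (2.1) subject to the linear equations (2.2).

For a metric, Yang–Mills fields, $p$-forms and scalars, under the regularity assumption (i) or (ii), every generally covariant and gauge invariant second-order variational system comes from the Lagrangian (2.7). Its higher-order terms are integrals over maps of the odd plane into $X$. They are classified by invariants of binary forms, and without scalars they span a finite-dimensional space.

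## References

[1] Akama, S., T. Kobayashi, Generalized multi-Galileons, covariantized new terms, and the no-go theorem for non-singular cosmologies, arXiv:1701.02926.

[2] Allys, E., New terms for scalar multi-Galileon models and application to SO(N) and SU(N) group representations, arXiv:1612.01972.

[3] Anderson, I.M., T. Duchamp, On the existence of global variational principles, Amer. J. Math. 102 (1980), 781–868.

[4] Deffayet, C., S. Deser, G. Esposito-Farèse, Arbitrary p-form Galileons, Phys. Rev. D 82 (2010), 061501.

[5] Deffayet, C., X. Gao, D.A. Steer, G. Zahariade, From k-essence to generalised Galileons, Phys. Rev. D 84 (2011), 064039.

[6] Deffayet, C., S. Garcia-Saenz, S. Mukohyama, V. Sivanesan, Classifying Galileon p-form theories, Phys. Rev. D 96 (2017), 045014.

[7] Deffayet, C., A.E. Gümrükçüoğlu, S. Mukohyama, Y. Wang, A no-go theorem for generalized vector Galileons on flat spacetime, JHEP 04 (2014), 082.

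[8] Deffayet, C., S. Mukohyama, V. Sivanesan, On p-form theories with gauge invariant second order field equations, Phys. Rev. D 93 (2016), 085027.

[9] Feng, X.-H., H. Lü, Higher-derivative gravity with non-minimally coupled Maxwell field, Eur. Phys. J. C 76 (2016), 178.

[10] Goodman, R., N.R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[11] Heisenberg, L., Scalar-vector-tensor gravity theories, JCAP 10 (2018), 054.

[12] Hörmander, L., *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[13] Horndeski, G.W., Second-order scalar-tensor field equations in a four-dimensional space, Int. J. Theor. Phys. 10 (1974), 363–384.

[14] Horndeski, G.W., Conservation of charge and the Einstein–Maxwell field equations, J. Math. Phys. 17 (1976), 1980–1987.

[15] Horndeski, G.W., Second-order bi-scalar-vector-tensor field equations compatible with conservation of charge in a space of four-dimensions, arXiv:2603.20979.

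[16] Howe, R., Perspectives on invariant theory, in: *The Schur Lectures (1992)*, Israel Math. Conf. Proc. 8 (1995), 1–182.

[17] Kobayashi, T., Horndeski theory and beyond: a review, arXiv:1901.07183.

[18] Kochan, D., P. Ševera, Differential gorms, differential worms, arXiv:math/0307303.

[19] Krupka, D., *Some Geometric Aspects of Variational Problems in Fibred Manifolds*, Brno, 1973; arXiv:math-ph/0110005.

[20] Lovelock, D., The Einstein tensor and its generalizations, J. Math. Phys. 12 (1971), 498–501.

[21] Mathai, V., D. Quillen, Superconnections, Thom classes, and equivariant differential forms, Topology 25 (1986), 85–110.

[22] Olver, P.J., *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.

[23] Padilla, A., V. Sivanesan, Covariant multi-galileons and their generalisation, JHEP 04 (2013), 032.
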